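\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\bi}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The bar automorphism and exponential sums]
{The bar automorphism for arbitrary words and exponential sums over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

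\begin{abstract}
Caldero and Reineke expressed the coefficients of the bar automorphism, on the PBW basis attached to a Dynkin quiver, as numbers of rational points. We extend their formula to every symmetrizable Kac--Moody algebra and every word in the simple reflections, reduced or not. Each coefficient is an exponential sum over an explicit smooth irreducible variety. We also determine the words for which these sums can be replaced by numbers of points. Among the reduced words for the longest element, they are exactly the words adapted to a quiver.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be the positive part of the quantized enveloping algebra of a semisimple Lie algebra. Every reduced word for the longest element $w_0$ of the Weyl group gives a PBW basis of $U$. Lusztig's canonical basis \cite{L1} is obtained from any of these bases by a triangular recursion whose only input is the matrix of the bar automorphism. The entries of this matrix are thus analogues of the $R$-polynomials of Kazhdan and Lusztig, and one would like to read them off from a variety.

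Caldero and Reineke \cite[Theorem 3.4]{CR} did this in types $A$, $D$, $E$, for the words adapted to a quiver. The PBW basis is then indexed by representations, and the normalized entry $\overline{\Omega_{M,N}}$ counts the points in which the orbit of $M$ meets a transversal slice at $N$. Lan, Wu and Xiao \cite{LWX} have generalized their expression to the other finite types, using quivers with automorphism. In both papers the PBW basis comes from a quiver of finite type.

Here we treat every symmetrizable Cartan datum and every word $\bi$. For a reduced word, the PBW monomials span a quantum unipotent subgroup. For a general word they span a subalgebra of the bosonic extension of Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2}. To two exponent vectors $\mm$, $\nn$ we attach in section 2 a smooth variety $Z_{\mm,\nn}$, irreducible or empty, with a regular function $\Phi$. Our main result (Theorem \ref{main}) is the formula
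$$\overline{\Omega_{\mm,\nn}}(q)=\sum_{z\in Z_{\mm,\nn}(\F_q)}\psi(\Phi(z))
=|\Phi^{-1}(0)(\F_q)|-|\Phi^{-1}(1)(\F_q)|,$$
where $\psi$ is any nontrivial additive character. In the setting of \cite{CR}, the function $\Phi$ is zero and the points of $Z_{\mm,\nn}$ correspond to those counted there (Proposition \ref{slice}). For the proof, we factor the matrix entry in section 3 into one operator for each letter of $\bi$. In section 4 we compute these operators in Hall algebras.

The function $\Phi$ cannot be dispensed with: already in type $A_3$ there is a PBW basis for which one of the coefficients is $1-q$. We show in section 5 that the coefficients are numbers of points if and only if no letter occurs twice between two consecutive occurrences of an adjacent letter (Theorem \ref{sharp}). For a reduced word of $w_0$, this happens exactly when the word is adapted to an orientation (Proposition \ref{adapted}). All our root vectors come from words. The imaginary root vectors in the affine PBW bases of \cite{BN} are not covered.

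Several ingredients come from earlier work. The varieties $Z_{\mm,\nn}$ are modelled on the regular strata of the graded quiver varieties of Nakajima \cite{Na} and Kimura and Qin \cite{KQ}, which belong to words in which adjacent letters alternate. The link between these strata and orbits of representations is due to Hernandez and Leclerc \cite{HL}. The use of reflection functors and Fourier transforms in Hall algebras goes back to \cite{L1,L2,R2,SV}, and Kato \cite{Ka} combined the two to prove positivity for arbitrary reduced words in types $A$, $D$, $E$.

\section{A generalization of the orbital varieties}

\subsection{}\label{species}
Let $(I,\cdot)$ be a Cartan datum in the sense of \cite{L2}. Put $d_i=i\cdot i/2$, and $a_{ij}=-i\cdot j/d_i\in\N$ for $j\ne i$. We call $i$ and $j$ adjacent if $i\cdot j<0$. The simple reflections of $\Z I$ are denoted by $\sigma_i$.

Let $k$ be a field with $q$ elements. Inside an algebraic closure, let $k_i$ be its extension of degree $d_i$, with $q_i$ elements. For adjacent $i,j$, let $k_{ij}$ be its extension of degree $-i\cdot j$, which contains $k_i$ and $k_j$. A graded space $V$ is a family of finite dimensional $k_i$-spaces $V_i$. Its dimension vector is $\sum_i(\dim_{k_i}V_i)\,i$. We form the $k_i$-spaces
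$$\tilde V_i=\bigoplus_{j\text{ adjacent to }i}k_{ij}\otimes_{k_j}V_j .$$

An orientation $Q$ is a choice of one arrow $i\to j$ or $j\to i$ for each adjacent pair, without oriented cycles. A representation of $Q$ is a graded space $V$ with a $k_{ij}$-linear map $k_{ij}\otimes_{k_i}V_i\to k_{ij}\otimes_{k_j}V_j$ for each arrow $i\to j$. These are the representations of a species \cite{DR}, and of an ordinary quiver if all $d_i=1$. The simple ones are denoted by $S_i$, and the Euler form is
$$\langle\mu,\nu\rangle=\sum_id_i\mu_i\nu_i+\sum_{i\to j}(i\cdot j)\mu_i\nu_j .$$
By restriction, a map $x$ along $i\to j$ is the same as a $k_i$-linear map $V_i\to k_{ij}\otimes V_j$. By composition with the trace $k_{ij}\to k_i$, a map $y$ along $j\to i$ is the same as a $k_i$-linear map $k_{ij}\otimes V_j\to V_i$. The trace $\Tr_k(yx)$ is the same in both descriptions, and it is a perfect pairing.

Let $Q_{\to i}$ and $Q_{i\to}$ be the orientations which agree with $Q$ away from $i$ and in which $i$ is a sink and a source, respectively. For a representation $Y$ of $Q_{\to i}$, the representation $\Sigma_iY$ of $Q_{i\to}$ is obtained by replacing $Y_i$ with $\Ker(\tilde Y_i\to Y_i)$. The functor $\Sigma_i$ restricts to an exact equivalence from the $Y$ with $\tilde Y_i\to Y_i$ surjective to the $X$ with $X_i\to\tilde X_i$ injective. Both subcategories are closed under extensions, and the equivalence preserves the Euler form \cite{DR}.

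\subsection{}\label{tower}
Fix a word $\bi=(i_1,\ldots,i_\ell)$ in $I$ and two vectors $\mm,\nn\in\N^\ell$. Define $\nu^s\in\Z I$ by
\begin{equation}\label{nu}
\nu^0=0,\qquad \nu^s=\sigma_{i_s}(\nu^{s-1})+(n_s-m_s)\,i_s .
\end{equation}
Let $b_s$ and $b'_s$ be the coefficients of $i_s$ in $\nu^{s-1}$ and in $\nu^s$. We call $(\mm,\nn)$ admissible if all $\nu^s$ lie in $\N I$ and $\nu^\ell=0$. If it is not admissible, we put $Z_{\mm,\nn}=\emptyset$ and $D_{\mm,\nn}=0$.

Suppose that it is admissible. Choose any orientation $Q_0$ and put $Q_s=(Q_{s-1})_{i_s\to}$. We construct $k$-varieties $Z_s$ with functions $\Phi_s$, such that each point of $Z_s$ carries a representation $V^s$ of $Q_s$ of dimension $\nu^s$. The variety $Z_0$ is a point, with $V^0=0$ and $\Phi_0=0$. Write $i=i_s$. A point of $Z_s$ consists of a point of $Z_{s-1}$, with representation $V=V^{s-1}$, together with
\begin{itemize}
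\item[(a)] a surjective $k_i$-linear map $\beta:k_i^{n_s}\oplus\tilde V_i\to V_i$ which, for each arrow $j\to i$ of $Q_{s-1}$, restricts on $k_{ij}\otimes V_j$ to the structure map of $V$;
\item[(b)] a $k_i$-subspace $V_i'\subset\Ker\beta$ of codimension $m_s$.
\end{itemize}
The representation $V^s$ is obtained from $V$ by replacing $V_i$ with $V'_i$, the structure map $V_i'\to\tilde V_i$ being the projection. Let $\alpha:V_i\to\tilde V_i$ be given by the structure maps of $V$ along the arrows $i\to j$ of $Q_{s-1}$, its other components being zero. We put
$$\Phi_s=\Phi_{s-1}+\Tr_k(\beta\alpha).$$
Finally, $Z_{\mm,\nn}=Z_\ell$ and $\Phi=\Phi_\ell$. The choice of $Q_0$ plays no role, since $V^s_j=0$ as long as $j$ has not occurred. Set
$$f_s=-\sum_{i_s\to j\text{ in }Q_{s-1}}(i_s\cdot j)\,b_s\,\nu^{s-1}_j,\qquad
D_{\mm,\nn}=\sum_{s=1}^\ell\bigl(f_s+d_{i_s}(n_sb_s+m_sb'_s)\bigr).$$

\begin{lemma}\label{smooth}
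The variety $Z_{\mm,\nn}$ is either empty, or smooth and geometrically irreducible of dimension $D_{\mm,\nn}$.
\end{lemma}

\begin{proof}
The choices (a) form an open subset of a vector bundle of rank $f_s+d_in_sb_s$ over $Z_{s-1}$. By \eqref{nu}, $\Ker\beta$ has dimension $b_s'+m_s$. The choices (b) therefore form a Grassmann bundle, with scalars restricted from $k_i$ to $k$, of relative dimension $d_im_sb'_s$.
\end{proof}

We call $\bi$ \emph{nested} if there are adjacent letters $i,j$ such that $i$ occurs at least twice between two consecutive occurrences of $j$.

\begin{lemma}\label{zero}
If $\bi$ is not nested, then $\Phi=0$.
\end{lemma}

\begin{proof}
An arrow $i_s\to j$ of $Q_{s-1}$ contributes to $\Phi_s-\Phi_{s-1}$ only if $\nu^{s-1}_j\neq0$. Then $j$ occurs both before and after the position $s$. At its last occurrence before $s$, the vertex $j$ became a source. Since the arrow now points to $j$, the letter $i_s$ has occurred in between. So $\bi$ is nested.
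\end{proof}

\subsection{}
The word $\bi$ is \emph{adapted} to $Q_0$ if $i_s$ is a sink of $Q_{s-1}$ for every $s$. In this subsection, $Q_0$ is a quiver of type $A$, $D$ or $E$, and $\bi$ is a reduced word for $w_0$ adapted to it. The indecomposable representations can be numbered $I_1,\ldots,I_\ell$ so that $I_t^s=\Sigma_{i_s}\cdots\Sigma_{i_1}I_t$ is indecomposable for $s<t$ and equals $S_{i_t}$ for $s=t-1$. We have $\Hom(I_t,I_s)=0$ for $s<t$ and $\Ext^1(I_s,I_t)=0$ for $s\le t$; see \cite[\S4]{L1}.

Let $M=\bigoplus I_t^{\oplus m_t}$ and $N=\bigoplus I_t^{\oplus n_t}$ have the same dimension vector, and let $\mathcal O_M$, $\mathcal O_N$ be their orbits. Let $\mathcal E_s$ be the set of isomorphism classes of representations of $Q_s$ equipped with an increasing filtration and with identifications of the successive quotients with $k^{n_t}\otimes I_t^s$, for $t=s+1,\ldots,\ell$. By the vanishing of $\Hom$, these objects have no nontrivial automorphisms. By \cite[Proposition 2.5]{CR}, the transversal slice $E_N$ of that paper is a set of representatives for $\mathcal E_0$.

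\begin{proposition}\label{slice}
There is a bijection between $E_N\cap\mathcal O_M$ and $Z_{\mm,\nn}(k)$. If $(\mm,\nn)$ is admissible, then $D_{\mm,\nn}=\dim\mathcal O_M-\dim\mathcal O_N$.
\end{proposition}

\begin{proof}
Let $X^{s-1}\in\mathcal E_{s-1}$ and $i=i_s$. The first step of the filtration is a subspace $k^{n_s}$ of $X^{s-1}_i$. Applying $\Sigma_i$ to the quotient gives $X^s\in\mathcal E_s$ and an exact sequence
\begin{equation}\label{mesh}
0\to X^s_i\to k^{n_s}\oplus\tilde X^{s-1}_i\to X^{s-1}_i\to0 .
\end{equation}
Conversely, any $X^s\in\mathcal E_s$ and any linear map $X^s_i\to k^{n_s}$ define an element $X^{s-1}$ of $\mathcal E_{s-1}$ by \eqref{mesh}.

Starting from $X^0\in\mathcal E_0$ and $V^0=0$, we construct data (a), (b) and epimorphisms $\pi^s:X^s\to V^s$, with kernels $K^s$. Let $\beta$ be the map induced through $\pi^{s-1}$ by the surjection in \eqref{mesh}, and let $V'_i$ be the image of $X_i^s$ in $\Ker\beta$. The snake lemma gives an exact sequence
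$$0\to(\Sigma_iK^{s-1})_i\to X^s_i\to\Ker\beta\to\Coker(\tilde K^{s-1}_i\to K^{s-1}_i)\to0 .$$
Hence $K^s=\Sigma_iK^{s-1}$. As $K^0=X^0$, the codimension of $V_i'$ in $\Ker\beta$ is the multiplicity of $I_s$ in $X^0$. So we obtain a point of $Z_{\mm,\nn}$ exactly when $X^0\simeq M$.

The inverse map is given by descending induction from $X^\ell=0$. The composite $X^s_i\to V^s_i\to k^{n_s}$ defines $X^{s-1}$, and $\beta$ induces the epimorphism $\pi^{s-1}$.

Write $[X,Y]=\dim\Hom(X,Y)$. By \eqref{nu}, $\nu^s=\sum_{t>s}(n_t-m_t)\,\underline{\dim}\,I^s_t$. At the vertex $i_s$, the representation $I_t^{s-1}$ has dimension $[I_s,I_t]$, and $I_t^s$ has dimension $-\langle I_t,I_s\rangle=\dim\Ext^1(I_t,I_s)$. Since $\langle N,I_s\rangle=\langle M,I_s\rangle$, we get
$$b_s=[I_s,N]-[I_s,M],\qquad b'_s=[N,I_s]-[M,I_s].$$
All $f_s$ vanish, so $D_{\mm,\nn}=[N,N]-[M,M]=\dim\mathcal O_M-\dim\mathcal O_N$.
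\end{proof}

\section{PBW bases and a transfer operator}

\subsection{}\label{U}
We return to an arbitrary Cartan datum. Let $U$ be the $\Q(v)$-algebra generated by the $e_i$, of degree $|e_i|=i$, subject to the quantum Serre relations. The bar automorphism fixes the $e_i$ and sends $v$ to $v^{-1}$. Put $v_i=v^{d_i}$, $e_i^{(n)}=e_i^n/[n]_i!$ (zero for $n<0$), and
$$(n)_i=\prod_{r=1}^n(1-v_i^{-2r})=v_i^{-n(n-1)/2}(1-v_i^{-2})^n[n]_i! .$$
As in \cite[1.2]{L2}, the linear map ${}_ir$ is defined by ${}_ir(e_j)=\delta_{ij}$ and ${}_ir(xy)={}_ir(x)y+v^{i\cdot|x|}x\,{}_ir(y)$. Lusztig's symmetric form is defined by $(1,1)=1$ and $(y,e_ix)=(1-v_i^{-2})^{-1}({}_ir(y),x)$. We shall use the operator
$$\partial_i(x)=(v_i-v_i^{-1})^{-1}v^{-i\cdot(|x|-i)}\,{}_ir(x)$$
and its divided powers $\partial_i^{(p)}=\partial_i^p/[p]_i!$. From ${}_ir(e_i^{(n)})=v_i^{n-1}e_i^{(n-1)}$ we get
\begin{equation}\label{rankone}
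\partial_i^{(p)}(e_i^{(n)})=v_i^{-np}\,(p)_i^{-1}\,e_i^{(n-p)} .
\end{equation}

Fix $i$. For $j\neq i$, $a=a_{ij}$ and $0\le r\le a$, put
$$x_{j,r}=\sum_{p=0}^r(-1)^pv_i^{-p(a-r+1)}e_i^{(p)}e_je_i^{(r-p)},$$
and let $x'_{j,r}$ be the same sum with all products reversed. Let $U^i$ be the subalgebra generated by the $x'_{j,r}$, and let $T_i$ be Lusztig's symmetry $T'_{i,-1}$. By \cite[38.1]{L2}, we have $T_i(x'_{j,r})=x_{j,a-r}$, $U^i=U\cap T_i^{-1}(U)$, and
\begin{equation}\label{decomp}
U=\bigoplus_{p\ge0}e_i^{(p)}\,T_i(U^i)=\bigoplus_{p\ge0}U^i\,e_i^{(p)} .
\end{equation}

Let $\A=\Z[v^{\pm1},(1-v^{-2r})^{-1}:r\ge1]$. Let $U_\A$ and $U^i_\A$ be the $\A$-algebras generated by the $e_j$ and by the $x'_{j,r}$, respectively. We have $x_{j,r}e_i-v_i^{2r-a}e_ix_{j,r}=[r+1]_ix_{j,r+1}$, with $x_{j,a+1}=0$. It follows that $U_\A=\bigoplus_pe_i^{(p)}T_i(U^i_\A)$.

\subsection{}
The bosonic extension $\hU$ is the $\Q(v)$-algebra with generators $e_{i,p}$, for $i\in I$ and $p\in\Z$, of degree $(-1)^pi$. The relations are the quantum Serre relations for each fixed $p$, and
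\begin{equation}\label{boson}
e_{j,r}\,e_{i,p}=v^{(-1)^{r-p}\,i\cdot j}\,e_{i,p}\,e_{j,r}+\frac{\delta_{ij}\,\delta_{r,p+1}}{v_i-v_i^{-1}}\qquad(p<r).
\end{equation}
This is the opposite of the algebra of \cite{KKOP1,KKOP2}, with their parameter equal to $v^{-1}$ and their generators multiplied by $v_i^{-1/2}(1-v_i^{-2})^{-1}$. The rescaling makes square roots of $v$ unnecessary. Let $\D$ be the automorphism $e_{i,p}\mapsto e_{i,p+1}$, and let $\hU_{\ge p}$ be generated by the $e_{j,r}$ with $r\ge p$. We use three results from these papers.
\begin{itemize}
\item[(B1)] The map $e_i\mapsto e_{i,0}$ embeds $U$ into $\hU$. For $p\le r$, multiplication is an isomorphism from $\D^p(U)\otimes\D^{p+1}(U)\otimes\cdots\otimes\D^r(U)$ onto the subalgebra generated by these factors \cite{KKOP1}.
\item[(B2)] There is an automorphism $T_i$ of $\hU$ which commutes with $\D$, sends $e_{i,0}$ to $e_{i,1}$, and agrees with the previous $T_i$ on $U^i$. It acts on degrees by $\sigma_i$ \cite[\S3]{KKOP2}.
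\item[(B3)] For any word $\bi$, put $E_s=T_{i_1}\cdots T_{i_{s-1}}(e_{i_s})$. The monomials $E^\mm=E_1^{(m_1)}\cdots E_\ell^{(m_\ell)}$, where $E_s^{(m)}=E_s^m/[m]_{i_s}!$, form a basis of a subalgebra $U(\bi)$ of $\hU_{\ge0}$ \cite[\S4]{KKOP2}.
\end{itemize}
If $\bi$ is reduced, the $E_s$ are the usual root vectors in $U$, by (B2) and \cite[40.1]{L2}.

Let $\tau:\hU\to\Q(v)$ be the constant term with respect to (B1). It vanishes in nonzero degrees and on each $e_{i,p}\hU_{\ge p}$. By \eqref{boson}, for homogeneous $u\in U$ and $y\in\hU_{\ge1}$,
\begin{equation}\label{comm}
u\,e_{i,-1}=v^{-i\cdot|u|}e_{i,-1}\,u+\partial_i(u),\qquad y\,e_{i,-1}=v^{-i\cdot|y|}e_{i,-1}\,y .
\end{equation}
The defining relations are preserved by the ring antiinvolution $\iota$ with $\iota(v)=v^{-1}$ and $\iota(e_{i,p})=-v_i^{-1}e_{i,p}$. It commutes with $T_i$, because $\iota(x_{j,a})=-v_j^{-1}x_{j,a}$ for $a=a_{ij}$. Following \cite{KKOP1}, we put, for homogeneous $x$ and $y$,
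$$(y,x)=v^{|x|\cdot|x|/2}\,\tau(\D(y)x),\qquad c(y)=v^{-|y|\cdot|y|/2}\,\iota(y).$$
The involution $c$ is the one which defines the dual canonical basis. The next lemma is known \cite{KKOP1,KKOP2}; we prove it in order to fix the normalizations.

\begin{lemma}\label{form}
\begin{itemize}
\item[(i)] We have $\tau T_i=\tau$.
\item[(ii)] The elements $E^{\nn*}=\prod_s(n_s)_{i_s}\cdot E^\nn$ satisfy $(E^{\nn*},E^\mm)=\delta_{\mm,\nn}$.
\item[(iii)] On $U$, the form is Lusztig's form, and $(c(y),x)=\overline{(y,\overline x)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{decomp}, $\hU$ is spanned by the products $\prod_p\D^p(u_pe_i^{r_p})$, in increasing order of $p$, with $u_p\in U^i$ homogeneous. The image of such a product under $T_i$ is $\prod_p\D^p(e_i^{r_{p-1}}T_i(u_p))$. Both have constant term zero, unless all $r_p$ vanish and all $u_p$ are scalars.

(ii) Let $x,y\in\hU_{\ge0}$ be homogeneous. By (i) and \eqref{comm},
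\begin{align*}
\tau\bigl(\D(e_i^{(n)}T_i(y))\,e_i^{(m)}T_i(x)\bigr)&=\tau\bigl(e_i^{(n)}\D(y)\,e_{i,-1}^{(m)}\,x\bigr)\\
&=v^{m\,i\cdot|y|}\,\tau\bigl(\partial_i^{(m)}(e_i^{(n)})\,\D(y)\,x\bigr).
\end{align*}
This vanishes unless $m=n$. By \eqref{rankone}, we obtain $(e_i^{(n)}T_i(y),e_i^{(m)}T_i(x))=\delta_{mn}(n)_i^{-1}(y,x)$. Now use induction on $\ell$.

(iii) For $x,y\in U$, the shift of \eqref{comm} gives $\tau(\D(y)e_ix)=\tau(\D(\partial_iy)x)$. This is the recursion defining Lusztig's form. The second assertion is then \cite[1.2.10]{L2}.
\end{proof}

Since $\iota(E_s)=-v_{i_s}^{-1}E_s$, the algebra $U(\bi)$ is stable under $c$. We define the coefficients $\omega_{\mm,\nn}$ and their normalizations $\Omega_{\mm,\nn}$ by
$$c(E^{\nn*})=\sum_\mm\overline{\omega_{\mm,\nn}}\,E^{\mm*},\qquad\Omega_{\mm,\nn}=v^{-D_{\mm,\nn}}\,\omega_{\mm,\nn}.$$
For a reduced word, Lemma \ref{form} gives $\omega_{\mm,\nn}=(\overline{E^\mm},E^{\nn*})$. In particular, for a reduced word of $w_0$ in finite type,
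$$\overline{E^\mm}=\sum_\nn\omega_{\mm,\nn}E^\nn .$$
In the situation of Proposition \ref{slice}, $\Omega_{\mm,\nn}$ is therefore the coefficient $\Omega_{M,N}$ of \cite{L1,CR}.

\subsection{}
Using \eqref{decomp}, define the \emph{transfer operator} $R_i^{m,n}:U\to U$ by
\begin{equation}\label{R}
R_i^{m,n}\bigl(e_i^{(p)}T_i(u')\bigr)=v_i^{n(n-p)}\,\frac{(n)_i}{(p)_i}\;\partial_i^{(m)}\bigl(e_i^{(n-p)}u'\bigr),\qquad u'\in U^i .
\end{equation}
It preserves $U_\A$, and it sends degree $\nu$ to degree $\sigma_i(\nu)+(n-m)i$.

\begin{proposition}\label{transfer}
Put $R_s=R_{i_s}^{m_s,n_s}$. Then $\overline{\omega_{\mm,\nn}}=\tau\bigl(R_\ell\cdots R_1(1)\bigr)$.
\end{proposition}

\begin{proof}
We claim that, for $u\in U$, $x\in\hU_{\ge0}$ and $y\in\hU_{\ge1}$,
\begin{equation}\label{step}
v_i^{n^2}(n)_i\;\tau\bigl(T_i(y)\,e_{i,1}^{(n)}\,u\,e_{i,0}^{(m)}\,T_i(x)\bigr)=\tau\bigl(y\,R_i^{m,n}(u)\,x\bigr).
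\end{equation}
We may take $u=e_i^{(p)}T_i(u')$. By Lemma \ref{form}(i), the constant term on the left equals
$$\tau\bigl(y\,e_{i,0}^{(n)}\,e_{i,-1}^{(p)}\,u'\,e_{i,-1}^{(m)}\,x\bigr).$$
Move the factors $e_{i,-1}$ to the left by \eqref{comm}. Every term in which one of them reaches $y$ lies in $e_{i,-1}\hU_{\ge-1}$ and is killed by $\tau$. What remains is $\tau\bigl(y\,\partial_i^{(m)}(\partial_i^{(p)}(e_i^{(n)})u')\,x\bigr)$, and \eqref{step} follows from \eqref{rankone}.

Since $\overline{(n)_i}\,(-v_i)^{-n}=v_i^{n^2}(n)_i$, the definitions of $c$ and of the form give
$$\overline{\omega_{\mm,\nn}}=(c(E^{\nn*}),E^\mm)=\prod_sv_{i_s}^{n_s^2}(n_s)_{i_s}\cdot\tau\bigl(\D(E_\ell^{(n_\ell)}\cdots E_1^{(n_1)})\,E^\mm\bigr).$$
Put $x_\ell=y_\ell=1$, $x_{s-1}=e_{i_s,0}^{(m_s)}T_{i_s}(x_s)$ and $y_{s-1}=T_{i_s}(y_s)e_{i_s,1}^{(n_s)}$. Then $x_s\in\hU_{\ge0}$ and $y_s\in\hU_{\ge1}$, and the last constant term is $\tau(y_0\cdot1\cdot x_0)$. Applying \eqref{step} for $s=1,\ldots,\ell$ proves the proposition.
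\end{proof}

\section{Hall algebras and exponential sums}

\subsection{}
We now specialize $v$ to $\sqrt q$, and fix a nontrivial additive character $\psi$ of $k$. The Hall algebra $\mathcal H(Q)$ consists of the finitely supported complex functions on isomorphism classes of representations of $Q$. The product of functions $f$, $g$ of degrees $\mu$, $\nu$, and the Green form, are
$$(fg)(X)=v^{\langle\mu,\nu\rangle}\sum_{X'\subset X}f(X/X')g(X'),\qquad(f,g)=\sum_{[X]}\frac{f(X)g(X)}{|\Aut X|}.$$
By the theorems of Ringel and Green \cite{R1,Gr}, there is an algebra homomorphism $\eta=\eta_Q:U_\A\to\mathcal H(Q)$ with $\eta(e_i)=v_i1_{S_i}$, and it respects the comultiplications. In particular,
\begin{equation}\label{green}
(\eta(e_i)f,\eta(u))=(1-v_i^{-2})^{-1}\,(f,\eta({}_ir(u)))\qquad(f\in\mathcal H(Q),\ u\in U_\A).
\end{equation}
The function $\eta(e_i^{(n)})$ takes the value $v_i^{n^2}$ at $S_i^{\oplus n}$.

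The next three lemmas are versions of standard facts; see \cite{L2,R2,SV}. We include proofs because we need the exact powers of $v$.

Let $Q$, $Q'$ be two orientations. For $g\in\mathcal H(Q)$ and a representation $X$ of $Q'$, put
$$(\mathcal Fg)(X)=\sum_Y\psi(\Tr(X,Y))\,g(Y).$$
Here $Y$ runs over the representations of $Q$ on the graded space of $X$ which agree with $X$ along the common arrows. The term $\Tr(X,Y)$ is the sum of the pairings of \ref{species} over the other edges.

\begin{lemma}\label{fourier}
For homogeneous $u\in U_\A$ we have $\mathcal F\eta_Q(u)=v^{f}\eta_{Q'}(u)$, where $q^f$ is the number of terms in the above sum.
\end{lemma}

\begin{proof}
Let $u=e_{j_1}\cdots e_{j_r}$. In a graded space of dimension $|u|$, consider the flags $F^0\supset\cdots\supset F^r=0$ with $F^{p-1}/F^p$ of dimension $j_p$. The representations of $Q$ preserving a flag $F$ form a $k$-space $L_F$. Its dimension is $-\sum j_p\cdot j_{p'}$, summed over the $p<p'$ with $j_p\to j_{p'}$. Hence
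$$\eta_Q(u)=\kappa\sum_Fv^{-\dim L_F}1_{L_F},$$
with $\kappa$ independent of $Q$. The space $L_F$ is a product over the edges. Reversing an arrow replaces the corresponding factor $L$ by its annihilator $L^\perp$. The Fourier sum of $v^{-\dim L}1_L$ is $v^{\dim L+\dim L^\perp}\cdot v^{-\dim L^\perp}1_{L^\perp}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{reflection}
Let $u'\in U^i_\A$. The function $\eta(u')\in\mathcal H(Q_{i\to})$ is supported on the $X$ with $X_i\to\tilde X_i$ injective. The function $\eta(T_iu')\in\mathcal H(Q_{\to i})$ is supported on the $Y$ with $\tilde Y_i\to Y_i$ surjective, and its value at such a $Y$ is $\eta(u')(\Sigma_iY)$.
\end{lemma}

\begin{proof}
By the properties of $\Sigma_i$ recalled in \ref{species}, the assertions are stable under products. So we may take $u'=x'_{j,a-r}$, where $a=a_{ij}$. Let $Y$ have dimension $j+ri$, and let $z$ be the dimension of $\Coker(\tilde Y_i\to Y_i)$. The value of $\eta(e_i^{(p)}e_je_i^{(r-p)})$ at $Y$ is $v_jv_i^{r(r-a)+p(p+a-r)}\binom zp_{q_i}$, where $\binom zp_{q_i}$ counts the subspaces of codimension $p$ in $k_i^z$. Therefore
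$$\eta(x_{j,r})(Y)=v_jv_i^{r(r-a)}\sum_p(-1)^pq_i^{p(p-1)/2}\binom zp_{q_i}=v_jv_i^{r(r-a)}\,\delta_{z,0}.$$
The same formula holds for $\eta(x'_{j,r})(X)$, with $z=\dim\Ker(X_i\to\tilde X_i)$. Finally, $r(r-a)$ is unchanged by $r\mapsto a-r$.
\end{proof}

Let $X$ be a representation of $Q_{i\to}$ and $\xi:k_i^m\to\tilde X_i$ a linear map. We denote by $X[\xi]$ the representation obtained by replacing $X_i$ with $X_i\oplus k_i^m$ and extending the structure map by $\xi$.

\begin{lemma}\label{derivation}
For $u\in U_\A$ and $b'=\dim X_i$, we have
$$\eta(\partial_i^{(m)}u)(X)=v_i^{-3mb'-2m^2}\,(m)_i^{-1}\sum_{\xi:k_i^m\to\tilde X_i}\eta(u)(X[\xi]).$$
\end{lemma}

\begin{proof}
Let $m=1$ and $\tilde b=\dim\tilde X_i$. An extension $X\subset X''$ with quotient $S_i$ is identified with some $X[\xi]$ by choosing one of the $(q_i-1)q_i^{b'}$ vectors of $X''_i\setminus X_i$. So, for $f=1_X$ and any $g$,
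$$(\eta(e_i)f,g)=\frac{v_i^{1+b'-\tilde b}}{(q_i-1)\,q_i^{b'}\,|\Aut X|}\sum_\xi g(X[\xi]).$$
By \eqref{green}, $\eta({}_ir(u))(X)=v_i^{-1-b'-\tilde b}\sum_\xi\eta(u)(X[\xi])$. As $i\cdot\underline{\dim}\,X=d_i(2b'-\tilde b)$, this gives
$$\eta(\partial_iu)(X)=v_i^{-2-3b'}(1-v_i^{-2})^{-1}\sum_\xi\eta(u)(X[\xi]).$$
For general $m$, apply this in the dimensions $b',b'+1,\ldots,b'+m-1$ and divide by $[m]_i!$.
\end{proof}

\subsection{}
We can now describe the transfer operator geometrically. Let $X$ be a representation of $Q_{i\to}$, with structure map $\alpha:X_i\to\tilde X_i$. For a subspace $K\subset k_i^n\oplus\tilde X_i$, let $X^K$ be the representation of $Q_{\to i}$ obtained by replacing $X_i$ with $(k_i^n\oplus\tilde X_i)/K$. For $g\in\mathcal H(Q_{\to i})$, put
$$(\rho^{m,n}g)(X)=\sum_{(\gamma,K)}g(X^K).$$
The sum runs over the linear maps $\gamma:X_i\to k_i^n$ such that $(\gamma,\alpha)$ is injective, and the subspaces $K$ containing the image of $(\gamma,\alpha)$ with codimension $m$.

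\begin{proposition}\label{key}
Let $u\in U_\A$ have degree $\nu$. Let $b$ and $b'$ be the coefficients of $i$ in $\nu$ and in $\sigma_i(\nu)+(n-m)i$. Then
$$\rho^{m,n}\eta(u)=v_i^{nb+mb'}\,\eta(R_i^{m,n}u).$$
\end{proposition}

\begin{proof}
Suppose first that $m=0$. We may take $u=e_i^{(p)}T_i(u')$ with $u'\in U^i_\A$. Let $Y$ have dimension $\nu$. By Lemma \ref{reflection}, the only subrepresentation which can contribute to $\eta(u)(Y)$ is the one whose space at $i$ is the image of $\tilde Y_i$. Hence
$$\eta(u)(Y)=v_i^{p^2+p(b-p)}\,\eta(u')(\Sigma_iY)=v_i^{pb}\,\eta(u')(\Sigma_iY)$$
if $\Coker(\tilde Y_i\to Y_i)$ has dimension $p$, and $\eta(u)(Y)=0$ otherwise.

Take $Y=X^K$, where $K$ is the image of $(\gamma,\alpha)$. Then $\tilde Y_i\to Y_i$ has cokernel $\Coker\gamma$ and kernel $\alpha(\Ker\gamma)$. So only the $\gamma$ of rank $r=n-p$ contribute, and both sides of our formula vanish if $p>n$. Let $p\le n$. For $L\subset X_i$, let $X_L\subset X$ be the subrepresentation obtained by replacing $X_i$ with $L$. If $L=\Ker\gamma$, then $(\gamma,\alpha)$ is injective if and only if $\alpha|_L$ is. In that case $\Sigma_iY\simeq X_L$, and otherwise $\eta(u')(X_L)=0$. There are $v_i^{2nr}(n)_i/(p)_i$ maps $\gamma$ with a given kernel of codimension $r$. Thus
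$$(\rho^{0,n}\eta(u))(X)=v_i^{pb+2nr}\,\frac{(n)_i}{(p)_i}\sum_{\operatorname{codim}L=r}\eta(u')(X_L).$$
On the other hand, $\dim L-\dim\tilde X_i=p-b$, so that
$$\eta(e_i^{(r)}u')(X)=v_i^{r^2+r(p-b)}\sum_{\operatorname{codim}L=r}\eta(u')(X_L).$$
The difference of the two exponents is $nb+nr$. By \eqref{R}, this proves the case $m=0$.

For general $m$, the sum $\sum_\xi(\rho^{0,n}g)(X[\xi])$ runs over all injective maps $X_i\oplus k_i^m\to k_i^n\oplus\tilde X_i$ with component $\alpha$ from $X_i$ to $\tilde X_i$. Such a map determines a pair $(\gamma,K)$, where $K$ is its image. Each pair arises $q_i^{mb'}|GL_m(k_i)|=v_i^{2mb'+2m^2}(m)_i$ times. We use in turn this count, the case $m=0$ and Lemma \ref{derivation}:
\begin{align*}
(\rho^{m,n}\eta(u))(X)&=v_i^{nb-2mb'-2m^2}(m)_i^{-1}\sum_\xi\eta(R_i^{0,n}u)(X[\xi])\\
&=v_i^{nb+mb'}\,\eta(\partial_i^{(m)}R_i^{0,n}u)(X).
\end{align*}
Since $\partial_i^{(m)}R_i^{0,n}=R_i^{m,n}$, the proof is complete.
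\end{proof}

\subsection{}
Composing these descriptions along the word gives the main result.

\begin{theorem}\label{main}
Let $(I,\cdot)$ be any Cartan datum, $\bi$ any word of length $\ell$ in $I$, and $\mm,\nn\in\N^\ell$. Then $\overline{\Omega_{\mm,\nn}}$ belongs to $\Z[v^2]$. For every finite field $k$ with $q$ elements and every nontrivial additive character $\psi$ of $k$, its value at $v^2=q$ is
$$\overline{\Omega_{\mm,\nn}}(q)=\sum_{z\in Z_{\mm,\nn}(k)}\psi(\Phi(z))=|\Phi^{-1}(0)(k)|-|\Phi^{-1}(1)(k)| .$$
\end{theorem}

\begin{proof}
The element $u_s=R_s\cdots R_1(1)$ of $U_\A$ has degree $\nu^s$. If $(\mm,\nn)$ is not admissible, Proposition \ref{transfer} gives $\omega_{\mm,\nn}=0$, as required. Suppose that it is admissible, so that $\overline{\omega_{\mm,\nn}}=u_\ell\in\A$. Define $g_s\in\mathcal H(Q_s)$ by
$$g_s(X)=\sum_{(z,\theta)}\psi(\Phi_s(z)),$$
where $z\in Z_s(k)$ and $\theta$ is an isomorphism from $X$ to the representation $V^s$ carried by $z$. We claim that
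\begin{equation}\label{recursion}
g_s=\rho^{m_s,n_s}\mathcal Fg_{s-1},
\end{equation}
where $\mathcal F$ goes from $Q_{s-1}$ to $(Q_{s-1})_{\to i}$ and $i=i_s$.

Let $z=(z',\beta,V_i')$, where $z'\in Z_{s-1}(k)$ carries $V$. Use $\theta$ to identify $X_j$ with $V_j$ for $j\neq i$. Then $\theta_i$ is an injective map $X_i\to k_i^{n_s}\oplus\tilde X_i$ whose second component is the structure map of $X$. Let $\gamma$ be its first component, and let $K=\Ker\beta$. The map $\beta$ and the $\theta_j$, $j\ne i$, induce an isomorphism of graded spaces $\theta':X^K\to V$. Let $Y$ be the pullback of the representation $V$ along $\theta'$. It agrees with $X^K$ away from $i$, and condition (a) says that it does so along the arrows $j\to i$ of $Q_{s-1}$. Moreover,
$$\Phi_s(z)=\Phi_{s-1}(z')+\Tr(X^K,Y).$$
Conversely, a tuple $(\gamma,K,Y,z',\theta')$ with these properties determines $\beta$, $V'_i$ and $\theta$. These tuples index the terms on the right of \eqref{recursion}, which proves the claim.

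We have $g_0=\eta(u_0)$. By \eqref{recursion}, Lemma \ref{fourier} and Proposition \ref{key},
$$g_s=v^{\sum_{t\le s}\left(f_t+d_{i_t}(n_tb_t+m_tb'_t)\right)}\,\eta(u_s).$$
For $s=\ell$, evaluation at the zero representation shows that $\sum_z\psi(\Phi(z))$ is the value $S$ of $v^{D_{\mm,\nn}}u_\ell=\overline{\Omega_{\mm,\nn}}$ at $v=\sqrt q$.

As $S$ does not depend on $\psi$, Fourier inversion on $k$ gives
\begin{equation}\label{fibres}
\begin{aligned}
q\,|\Phi^{-1}(0)(k)|&=|Z_{\mm,\nn}(k)|+(q-1)S,\\
q\,|\Phi^{-1}(1)(k)|&=|Z_{\mm,\nn}(k)|-S .
\end{aligned}
\end{equation}
This proves the second equality, and shows that $S$ is an integer. Finally, write $\overline{\Omega_{\mm,\nn}}=P_0(v^2)+vP_1(v^2)$, where $P_0$ and $P_1$ are quotients of integer polynomials with monic denominators. Taking $q$ prime shows that $P_1=0$. The function $P_0$ is the sum of an integer polynomial and a rational function vanishing at infinity. The latter has integer values at all primes, so it is zero.
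\end{proof}

By Lemma \ref{zero} and Proposition \ref{slice}, the theorem contains \cite[Theorem 3.4]{CR}. It also shows that the degree of a coefficient detects whether $\Phi$ vanishes.

\begin{corollary}
If $Z_{\mm,\nn}$ is nonempty and $\Phi$ vanishes identically, then $\overline{\Omega_{\mm,\nn}}$ is monic of degree $D_{\mm,\nn}$ in $v^2$. Otherwise it is zero or has smaller degree.
\end{corollary}

\begin{proof}
The construction of $(Z_{\mm,\nn},\Phi)$ commutes with extensions of $k$ whose degree is prime to all nonzero $i\cdot j$. Apply the Lang--Weil estimates along these extensions, using Lemma \ref{smooth}. If $\Phi=0$, the assertion follows at once. If $\Phi\neq0$, then $\Phi^{-1}(0)$ has dimension less than $D_{\mm,\nn}$, and \eqref{fibres} gives $S=O(q^{D_{\mm,\nn}-1})$.
\end{proof}

\section{Exponential sums and numbers of rational points}

\subsection{}
One might hope that other varieties would give the coefficients as plain numbers of points, perhaps after multiplying the PBW monomials by signs and powers of $v$. The following theorem shows that this is possible only when $\Phi$ is already zero.

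\begin{theorem}\label{sharp}
For a word $\bi$ and a finite field $k$ with $q$ elements, the following are equivalent:
\begin{itemize}
\item[(i)] $\bi$ is not nested;
\item[(ii)] $\overline{\Omega_{\mm,\nn}}(q)=|Z_{\mm,\nn}(k)|$ for all $\mm,\nn$;
\item[(iii)] there are signs $\varepsilon_\mm$ such that $\varepsilon_\mm\varepsilon_\nn\,\overline{\Omega_{\mm,\nn}}(q)\ge0$ for all $\mm,\nn$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{zero} and Theorem \ref{main}, (i) implies (ii), which clearly implies (iii).

Suppose that $\bi$ is nested. Choose positions $s_1<s_2<s_3<s_4$ such that $s_1,s_4$ are consecutive occurrences of $j$, and $s_2,s_3$ are consecutive occurrences of an adjacent letter $i$. Put $a=a_{ij}\geq1$. Let $\lambda^s=j$ for $s_1\le s<s_4$ and $\mu^s=i$ for $s_2\le s<s_3$, both being zero for the other $s$.

By \eqref{nu}, a vector $\nn$ and the sequence $(\nu^s)$ determine $\mm$. Let $\nn$ have entries $1$ at $s_1,s_4$ and $0$ elsewhere. Let $\nn'$ be determined by $\nn$ and $(\lambda^s)$, and $\nn''$ by $\nn'$ and $(\mu^s)$. Then $\nn''$ is also determined by $\nn$ and $(\lambda^s+\mu^s)$. The entries at $s_2,s_3$ are $a$ for $\nn'$ and $a-1$ for $\nn''$, and all other entries are nonnegative.

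A point of $Z_{\nn',\nn}$ is a surjection $k_j\to k_j$, chosen at step $s_4$. A point of $Z_{\nn'',\nn'}$ is a line $L\subset k_i^a$, chosen at step $s_2$, together with a surjection $k_i^a\to L$, chosen at step $s_3$. In both cases $\Phi=0$, so both coefficients are positive.

A point of $Z_{\nn'',\nn}$ consists of a line $L\subset\tilde V_i\simeq k_i^a$, a nonzero map $\beta:\tilde V_i\to L$, and a surjection $k_j\to k_j$. Now $\Phi=\Tr_k(\beta|_L)$ is a nonzero linear form in $\beta$, so the sum of $\psi(\Phi)$ over $\beta\ne0$ is $-1$. Hence
$$\overline{\Omega_{\nn'',\nn}}(q)=-(q_j-1)\,\frac{q_i^a-1}{q_i-1}<0 .$$
The product of the three coefficients is negative, and it is not affected by the signs $\varepsilon_\mm$. So (iii) fails.
\end{proof}

For example, take the word $(1,2,3,2,1,2)$ in type $A_3$. Its root vectors include $E_1=e_1$, $E_4=e_3$ and
$$E_2=e_2e_1-v^{-1}e_1e_2,\qquad E_3=e_3E_2-v^{-1}E_2e_3,\qquad E_5=e_2e_3-v^{-1}e_3e_2 .$$
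A direct calculation gives
$$\overline{E_3}=E_3+(v^{-1}-v)E_2E_4+(v^2-1)E_1E_5 .$$
For the last term, the variety has points $(x,y)\in k^\times\times k^\times$, and $\Phi=x$. The exponential sum is $1-q$, which is indeed the value of $v^2\,\overline{(v^2-1)}$.

\subsection{}
For the PBW bases of $U$ in finite type, condition (i) takes a familiar form.

\begin{proposition}\label{adapted}
Suppose that the Cartan datum is of finite type. A reduced word for $w_0$ is not nested if and only if it is adapted to some orientation.
\end{proposition}

\begin{proof}
We may assume that the Dynkin diagram is connected of rank at least $2$. Let $h\geq3$ be the Coxeter number. A word is adapted to some orientation if and only if any two adjacent letters alternate in it, and then it is not nested.

Conversely, let $\bi$ be a reduced word for $w_0$ which is not nested. The subword formed by two adjacent letters alternates, except that its first and last letters may be repeated. As the diagram is a tree, we can give integer heights to the positions so that the following holds. The occurrences of $i$ have heights $l_i,l_i+2,\ldots,r_i$, and in each of these subwords the height increases by $1$ at every change of letter. Sorting $\bi$ by height only interchanges commuting letters. We have to show that $|l_i-l_j|=|r_i-r_j|=1$ for adjacent $i,j$.

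Let $c_p$ be the product of the commuting reflections $\sigma_i$ with $l_i\equiv p \pmod 2$. For every $p$, the product $c_{p+h-1}\cdots c_p$ is a reduced expression of $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bo}. In particular, $c_{p+h}=w_0c_pw_0$ and $\ell=|I|h/2$.

Fix $i$, with fundamental weight $\varpi_i$, and write $w_0\varpi_i=-\varpi_{i^*}$ and $l=l_i$. For $l-1\le p\le l+h-2$, put $\lambda_p=c_p\cdots c_l\,\varpi_i$. Let $\mu_p$ be obtained by applying to $\varpi_i$, in order, the letters of $\bi$ of height at most $p$. The letters of height less than $l$ fix $\varpi_i$, and the others form a subword of the reduced expression $c_p\cdots c_l$. Hence $\mu_p-\lambda_p\in\N I$. Also, if $p\ge r_j$, the simple root $j$ does not occur in $\mu_p+\varpi_{i^*}$, since the remaining letters take $\mu_p$ to $-\varpi_{i^*}$.

As $c_{l-1}$ fixes $\varpi_i$, we have $\lambda_{l+h-2}=-\varpi_{i^*}$. The reflection $\sigma_{i^*}$ is a factor of $c_{l+h-2}=c_{l+h}$. Therefore $\lambda_{l+h-3}+\varpi_{i^*}=i^*$, and $\lambda_{l+h-4}+\varpi_{i^*}$ has a positive coefficient at $j^*$ for each $j$ adjacent to $i$. It follows that
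$$r_{i^*}\ge l_i+h-2,\qquad r_{j^*}\ge l_i+h-3 .$$
Since $\sum_i\bigl((r_i-l_i)/2+1\bigr)=|I|h/2$, the first inequality is an equality for every $i$. The second then reads $l_j\ge l_i-1$. By symmetry and parity, $|l_i-l_j|=1$, and so $|r_{i^*}-r_{j^*}|=1$ as well.
\end{proof}

Thus, in finite type, the PBW bases attached to quivers and species are the only ones for which the bar automorphism is given by numbers of rational points.

\end{document}
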